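\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dn}{\partial_{\mathbf n}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ff}{\boldsymbol{f}}
\newcommand{\mm}{\boldsymbol{\mu}}

\begin{document}

\title{The Cahn--Hilliard Equation with the Liu--Wu Boundary Condition
and Arbitrary Semiconvex Potentials:\\
Well-posedness, Separation and Stability}
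\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Liu--Wu model couples a Cahn--Hilliard equation in a domain to a second
one on its boundary. Its analysis has so far required growth bounds on the two
potentials, or a surface potential that dominates the bulk one. We remove both
requirements. For semiconvex potentials, on any smooth bounded domain in two or
three dimensions and for any surface diffusion coefficient $\kappa\ge0$, we
obtain a unique global solution whose chemical potential equations hold almost
everywhere, in the bulk and on the boundary. The solution is Lipschitz in
$\kappa$. This raises the known rate $\kappa^{1/2}$ for vanishing surface
diffusion to the optimal rate $\kappa$. Next, for logarithmic potentials in
three dimensions, we show that the surface phase is separated from the pure
states at every positive time, and that the bulk phase is separated outside a
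set of times of Hausdorff dimension at most $1/4$. Finally, for analytic
potentials we prove convergence to one equilibrium, and we show that an
equilibrium is Lyapunov stable exactly when it is a local energy minimizer.
For $\kappa=0$ this answers a question of Liu and Wu.
\end{abstract}

\tableofcontents

\section{Introduction}

Phase separation in a binary mixture is commonly modelled by the Cahn--Hilliard
equation \cite{CH}. When the mixture interacts with the wall of its container,
the wall carries a free energy of its own, and the boundary values of the phase
function obey an evolution law. Liu and Wu \cite{LW} derived such a law from
the least action principle and Onsager's principle. Let $\Omega\subset\R^d$,
$d=2,3$, be a bounded domain with smooth boundary $\Gamma$ and outer normal
$\mathbf n$. Their system is
\begin{equation}\label{CH}
\left\{
\begin{aligned}
&\phi_t=\Delta\mu,\qquad \mu=-\Delta\phi+F'(\phi)
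 &&\text{in }\Omega\times(0,\infty),\\
&\dn\mu=0,\qquad \phi|_\Gamma=\psi &&\text{on }\Gamma\times(0,\infty),\\
&\psi_t=\Delta_\Gamma\mu_\Gamma,\qquad
 \mu_\Gamma=-\kappa\Delta_\Gamma\psi+\psi+\dn\phi+G'(\psi)
 &&\text{on }\Gamma\times(0,\infty),\\
&(\phi,\psi)|_{t=0}=(\phi_0,\psi_0).
\end{aligned}\right.
\end{equation}
Here $\kappa\ge0$ measures surface diffusion. The bulk and surface masses are
conserved separately, and the energy
\begin{equation}\label{E}
E_\kappa(\phi,\psi)=\int_\Omega\Big(\frac12|\nabla\phi|^2+F(\phi)\Big)\dd x
+\int_\Gamma\Big(\frac\kappa2|\nabla_\Gamma\psi|^2+\frac12\psi^2+G(\psi)\Big)\dd S
\end{equation}
decreases. Typical potentials are polynomials, the double obstacle potential,
and the logarithmic potential
\begin{equation}\label{log}
c_1\big[(1+y)\ln(1+y)+(1-y)\ln(1-y)\big]-c_2y^2,\qquad |y|\le1,\quad c_1,c_2>0.
\end{equation}

Liu and Wu proved well-posedness for semiconvex $F,G\in C^4(\R)$ that are
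bounded below \cite[Theorems 3.1, 3.2]{LW}. They assumed polynomial growth or,
for strong solutions with $\kappa>0$, a domination condition
\begin{equation}\label{dom}
|\beta(y)|\le\rho_1|\beta_\Gamma(y)|+\rho_2
\end{equation}
on the monotone parts $\beta,\beta_\Gamma$ of $F',G'$. For $\kappa=0$ they
needed bounded $G''$, at most quartic $F$ if $d=3$, data with
$\psi_0\in H^1(\Gamma)$, and a geometric restriction on $\Omega$. For analytic
potentials they also proved convergence to equilibrium. Their stability
criterion \cite[Theorem 3.4]{LW} requires $\kappa>0$, and the remark following
it leaves the case $\kappa=0$ open.

Our aim is to treat \eqref{CH} for all $\kappa\ge0$, with no growth bound, no
domination condition and no geometric restriction. We prove
\begin{itemize}
\item[(i)] well-posedness for data of finite energy, with every term in the
equation for $\mu_\Gamma$ belonging to $L^2(\Gamma)$ (Theorem \ref{main1});
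\item[(ii)] convergence as $\kappa\to0$ at the optimal rate $\kappa$
(Theorem \ref{main2});
\item[(iii)] global strong solvability for regular potentials, and separation
from the pure states for singular ones, including a bound on the Hausdorff
dimension of the set of exceptional times (Theorem \ref{main3});
\item[(iv)] convergence to equilibrium and a necessary and sufficient
condition for stability (Theorem \ref{main4}).
\end{itemize}

The model has been studied extensively since \cite{LW}. Garcke and Knopf
\cite{GK} identified its gradient flow structure and removed the geometric
restriction, for potentials of polynomial growth and a weaker notion of
solution. Colli, Fukao and Wu \cite{CFW} treated maximal monotone graphs under
\eqref{dom} for $\kappa>0$. The closest work to (i) and (ii) is that of Colli,
Fukao and Scarpa \cite{CFS}. Assuming \eqref{dom}, they solved the problem with
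$\kappa=0$, the boundary inclusion being understood in $H^{-1/2}(\Gamma)$.
When each graph dominates the other, they obtained that inclusion almost
everywhere and an error estimate of order $\kappa^{1/2}$. For a different,
second order dynamic boundary condition, singular bulk potentials without
\eqref{dom} were handled through generalized notions of solution in
\cite{GMS,MZ10}.

Attractors for \eqref{CH} were constructed in \cite{MW}. The closest work to
(iii) and (iv) is that of Lv and Wu \cite{LvW}. For $\kappa>0$ and singular
potentials in the setting of \cite{CFW}, they proved separation at all positive
times if $d=2$, separation at large times if $d=3$, and convergence to
equilibrium. Surface diffusion and \eqref{dom} are also assumed in the recent
study \cite{KPSY} of a convective version. In three dimensions with the
potential \eqref{log}, even the Neumann problem is, to our knowledge, only
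known to be separated at large times \cite{AW} and at almost every time
(cf.\ \cite{GKW}). We know of no earlier bound on the dimension of the
exceptional set. We do not prove that this set is empty.

The main difficulty is to distinguish the bulk reaction from the surface
reaction. The usual estimate tests both equations with $\beta$, which is why
\eqref{dom} appears. We argue directly on the underlying convex minimization
problem. First, comparison with tangential translates gives
$\psi\in H^{3/2}(\Gamma)$ uniformly in $\kappa$. This is Nirenberg's method in
the variational form of Savar\'e \cite{Sa}; tangential derivatives were also
exploited in \cite{MZ10}. Second, we test an inequality of Kato type
(cf.\ \cite{BP}) with positive harmonic functions. This shows that the total
reaction is a finite measure whose boundary part has an $L^2$ density, whatever
the potentials are. The evolution is then obtained from the theory of
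\cite{Br} in the metric of \cite{GK}. For (iii) we show that separation can
fail only at times where the dissipation rate, which is essentially monotone,
drops very quickly. The conclusion is analogous to Scheffer's estimate
\cite{Sch} for the singular times of the Navier--Stokes equations. Part (iv)
uses the \L ojasiewicz--Simon method \cite{Si,Ch}, as in \cite{LW}; see
\cite{AK} for the stability criterion in finite dimensions.

Section 2 contains the setting and the statements. The elliptic problem is
studied in Section 3. We prove Theorems \ref{main1} and \ref{main2} in
Section 4, Theorem \ref{main3} in Section 5, and Theorem \ref{main4} in
Section 6. The gradient inequality is proved in the Appendix.

\section{Mathematical Setting and Main Results}

\subsection{The initial boundary value problem}

Let $F,G:\R\to(-\infty,+\infty]$. Denote by $I$ and $J$ the interiors of
$\{F<\infty\}$ and $\{G<\infty\}$. We always assume:
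\begin{itemize}
\item[(\textbf{H1})] For some $L\ge0$, the functions $B(y)=F(y)+\frac L2y^2$
and $B_\Gamma(y)=G(y)+\frac L2y^2$ are convex and lower semicontinuous.
\item[(\textbf{H2})] $\emptyset\ne J\subset I$.
\end{itemize}
We put $\beta=\partial B$ and $\beta_\Gamma=\partial B_\Gamma$. In \eqref{CH},
$F'(\phi)$ means $\xi-L\phi$ with $\xi\in\beta(\phi)$, and $G'(\psi)$ means
$\xi_\Gamma-L\psi$ with $\xi_\Gamma\in\beta_\Gamma(\psi)$.

\begin{remark}
As soon as $I\cap J\neq\emptyset$, (\textbf{H2}) is only a normalization.
A function with values in $\overline I$ has its trace in $\overline I$, so
setting $G=+\infty$ outside $\overline I$ does not change \eqref{E}. For
example, if $F$ is logarithmic and $G$ is a polynomial, then $\xi_\Gamma$
includes a multiplier for the constraint $|\psi|\le1$.
\end{remark}

Some results use the following further hypotheses.
\begin{itemize}
\item[(\textbf{H3})] $F(y)$ and $G(y)+\frac12y^2$ are bounded below.
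\item[(\textbf{H4})] $F\in C^1(I)$ and $G\in C^1(J)$. Moreover $|F'|\to\infty$
at each finite endpoint of $I$, and $|G'|\to\infty$ at each finite endpoint
of $J$.
\end{itemize}
We say that $F$ has \emph{property} (\textbf{S}) if
\[
|F'(y)|\,\big|\ln|y-b|\big|^{-1/2}\to\infty\quad\text{as }y\to b,
\quad\text{for each finite endpoint $b$ of $I$},
\]
and likewise for $G$ and $J$. This is a slight weakening of a condition of Gal
and Poiatti \cite{GP}. The potential \eqref{log} has property (\textbf{S}).
Assumptions (A1), (A2) of \cite{LW} imply (\textbf{H1})--(\textbf{H4}) with
$I=J=\R$.

\subsection{Preliminaries}

Let $\cH=L^2(\Omega)\times L^2(\Gamma)$, with product $(\cdot,\cdot)$ and norm
$\|\cdot\|$. Put
\[
\cH^1=H^1(\Omega)\times H^1(\Gamma),\qquad Y=L^2(\Omega)\times L^3(\Gamma).
\]
A function $\phi\in H^1(\Omega)$ is identified with the pair $u=(\phi,\psi)$,
where $\psi=\phi|_\Gamma$. For $r\ge1$ let $V^r_0=H^r(\Omega)$, and for
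$\kappa>0$ let $V^r_\kappa$ be the space of $\phi\in H^r(\Omega)$ with
$\psi\in H^r(\Gamma)$. The space $V_\kappa=V^1_\kappa$ is a Hilbert space with
\[
a_\kappa(u,v)=\int_\Omega\nabla u\cdot\nabla v\dd x
+\int_\Gamma(\kappa\nabla_\Gamma u\cdot\nabla_\Gamma v+uv)\dd S,
\qquad \|u\|_{V_\kappa}^2=a_\kappa(u,u).
\]
Terms with a factor $\kappa$ or $\kappa^{1/2}$ are absent when $\kappa=0$. We
write $X_\kappa=V_\kappa\cap L^\infty(\Omega)$, with the sum of the norms. Since
$d\le3$, $V_0$ embeds in $L^6(\Omega)\times L^4(\Gamma)$, and
$H^1(\Omega)\times H^{1/2}(\Gamma)$ embeds compactly in $Y$.

Let $\Gamma_1,\dots,\Gamma_l$ be the components of $\Gamma$. Let
$\cN\subset\cH$ consist of the pairs that are constant on $\Omega$ and on each
$\Gamma_j$, and let $\Pi$ be the orthogonal projection onto $\cN$. Define
\[
\langle A\mm,(\zeta,\zeta_\Gamma)\rangle=\int_\Omega\nabla\mu\cdot\nabla\zeta\dd x
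+\int_\Gamma\nabla_\Gamma\mu_\Gamma\cdot\nabla_\Gamma\zeta_\Gamma\dd S,
\qquad \mm=(\mu,\mu_\Gamma),\ (\zeta,\zeta_\Gamma)\in\cH^1 .
\]
Then $A$ is an isomorphism from $\cH^1\cap\ker\Pi$ onto the annihilator
$W\subset(\cH^1)^*$ of $\cN$. We denote its inverse by $A^{-1}$ and give $W$
the product $(p,q)_*=\langle p,A^{-1}q\rangle$. By Ehrling's lemma there is
$\omega\ge0$ such that
\begin{equation}\label{ehr}
L\|z\|^2\le\tfrac12\|z\|_{V_0}^2+\omega\|z\|_*^2
\qquad\text{for }z\in V_0\cap\ker\Pi .
\end{equation}

We fix the masses $m=(m_\Omega,m_1,\dots,m_l)\in\cN$, with $m_\Omega\in I$ and
$m_j\in J$. The phase space is
\[
\cK_\kappa=\{v\in V_\kappa:\ \Pi v=m,\ E_\kappa(v)<\infty\}.
\]
Choose cut-off functions $0\le\chi_j\le1$, equal to $1$ on $\Gamma_j$ and
supported in thin disjoint collars. For $n\in\cN$ put
$Rn=\sum_j n_j\chi_j+c(1-\sum_j\chi_j)$, where $c$ is determined by
$\Pi Rn=n$. The map $R:\cN\to C^\infty(\overline\Omega)$ is linear. If the
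collars are thin, then $c$ is close to $n_\Omega$ for $n$ near $m$. By
(\textbf{H2}), there is then $r_0>0$ such that
\begin{equation}\label{R}
\begin{gathered}
\text{for }\|n-m\|\le r_0,\text{ the function $Rn$ and its trace take values}\\
\text{in fixed compact subsets of $I$ and $J$, respectively.}
\end{gathered}
\end{equation}

Under (\textbf{H3}), the Poincar\'e and trace inequalities give
\begin{equation}\label{coer3}
E_\kappa(v)\ge c\|v\|_{V_\kappa}^2-C\qquad\text{on }\cK_\kappa .
\end{equation}
This is our only use of (\textbf{H3}). Adding affine functions to $F$ and $G$
changes $\mm$ and $E_\kappa|_{\cK_\kappa}$ only by constants. After also
translating the variable $y$, we may therefore assume in all proofs that
\begin{equation}\label{norm}
0\in J,\qquad B\ge B(0)=0,\qquad B_\Gamma\ge B_\Gamma(0)=0 .
\end{equation}
These changes preserve \eqref{coer3}. We write
\[
\cB(v)=\int_\Omega B(v)\dd x+\int_\Gamma B_\Gamma(v)\dd S,\qquad
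\Phi_\kappa(v)=\tfrac12\|v\|^2_{V_\kappa}+\cB(v),
\]
so that $E_\kappa=\Phi_\kappa-\frac L2\|\cdot\|^2$. Without (\textbf{H3}),
Ehrling's lemma still gives
\begin{equation}\label{coer}
E_\kappa(v)\ge\tfrac14\|v\|_{V_\kappa}^2-C\big(1+\|v-m\|_*^2\big)
\qquad\text{on }\cK_\kappa .
\end{equation}

Extend $E_\kappa$ by $+\infty$ from $\cK_\kappa$ to $m+W$. It is proper by
\eqref{R}, and lower semicontinuous by \eqref{coer} and Fatou's lemma. By
\eqref{ehr}, $E_\kappa+\frac\omega2\|\cdot-m\|_*^2$ is convex. For
$u\in\cK_\kappa$, let $\partial E_\kappa(u)$ be the set of $p\in W$ with
\begin{equation}\label{subdef}
E_\kappa(v)\ge E_\kappa(u)+(p,v-u)_*-\tfrac\omega2\|v-u\|_*^2
\qquad\text{for all }v\in\cK_\kappa .
\end{equation}
We call $u$ an \emph{equilibrium} if $0\in\partial E_\kappa(u)$. The following
classical result holds for every proper, lower semicontinuous functional on a
Hilbert space that becomes convex after adding $\frac\omega2$ times the squared
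norm. See \cite[Chapter III]{Br} and \cite[Theorems 2.4.15, 4.0.4]{AGS}.

\begin{lemma}\label{flow}
For $u_0\in\cK_\kappa$ there is exactly one
$u\in H^1_{\rm loc}([0,\infty);m+W)$ with $u(0)=u_0$ and
$-u_t\in\partial E_\kappa(u)$ almost everywhere. At every $t>0$, and also at
$t=0$ if $\partial E_\kappa(u_0)\neq\emptyset$, the right derivative $u_t^+(t)$
exists in $W$ and $-u^+_t(t)\in\partial E_\kappa(u(t))$. With
$\sigma(t)=\|u_t^+(t)\|_*$, the function $e^{-\omega t}\sigma(t)$ is
nonincreasing, and
\begin{equation}\label{EI}
E_\kappa(u(t))+\int_0^t\sigma(s)^2\dd s=E_\kappa(u_0)\qquad\text{for all }t\ge0 .
\end{equation}
\end{lemma}

\subsection{Main results}

\begin{definition}\label{weak}
A \emph{weak solution} on $[0,T]$ with datum $u_0\in\cK_\kappa$ is a function
$u=(\phi,\psi)\in L^\infty(0,T;V_\kappa)\cap H^1(0,T;m+W)$ with $u(0)=u_0$ and
the following property. There is $\mm\in L^2(0,T;\cH^1)$ such that, for almost
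every $t$, we have $u\in\cK_\kappa$, $u_t+A\mm=0$ and
\begin{equation}\label{wf}
a_\kappa(u,\eta)+\int_\Omega\xi\eta\dd x+\int_\Gamma\xi_\Gamma\eta\dd S
=(\mm+Lu,\eta)\qquad\text{for all }\eta\in X_\kappa ,
\end{equation}
for some $\xi\in L^1(\Omega)$, $\xi_\Gamma\in L^1(\Gamma)$ with
$\xi\in\beta(\phi)$ and $\xi_\Gamma\in\beta_\Gamma(\psi)$ almost everywhere.
\end{definition}

\begin{definition}[cf.\ {\cite[Definition 3.2]{LW}}]
A weak solution is \emph{strong} on $[\tau,T]$ if
\begin{gather*}
u\in L^\infty(\tau,T;V_\kappa^{r_1})\cap L^2(\tau,T;V_\kappa^{r_2}),\qquad
u_t\in L^\infty(\tau,T;W)\cap L^2(\tau,T;V_\kappa),\\
\mm\in L^\infty(\tau,T;\cH^1)\cap L^2(\tau,T;H^3(\Omega)\times H^{r_3}(\Gamma)),
\end{gather*}
where $(r_1,r_2,r_3)$ is $(3,5,3)$ for $\kappa>0$ and $(\frac52,\frac72,2)$ for
$\kappa=0$.
\end{definition}

When $\phi\in H^1(\Omega)$ and $\Delta\phi\in L^1(\Omega)$, the normal
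derivative is understood through Green's formula:
$\int_\Gamma\eta\,\dn\phi\dd S=\int_\Omega(\nabla\phi\cdot\nabla\eta+\eta\Delta\phi)\dd x$
for $\eta\in C^\infty(\overline\Omega)$.

Fix any $\bar\kappa>0$. In the next two theorems, $C$ depends only on $\Omega$,
$F$, $G$, $L$, $m$, $\bar\kappa$, $T$ and on upper bounds for the
$V_\kappa$-norms and the energies of the data. It is independent of
$\kappa\in[0,\bar\kappa]$.

\begin{theorem}[Global well-posedness]\label{main1}
Assume \textup{(\textbf{H1}), (\textbf{H2})}. For every
$\kappa\in[0,\bar\kappa]$ and $u_0\in\cK_\kappa$, problem \eqref{CH} has a
unique global weak solution $u$. It belongs to
$C([0,\infty);V_\kappa)\cap C((0,\infty);L^\infty(\Omega))$ and satisfies the
energy identity \eqref{EI}. The functions $\mm,\xi,\xi_\Gamma$ can be chosen so
that, for every $t>0$, we have $\phi\in H^2_{\rm loc}(\Omega)$ and
\begin{align}
\mu&=-\Delta\phi+\xi-L\phi,&\xi&\in\beta(\phi)&&\text{a.e.\ in }\Omega,\label{p1}\\
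\mu_\Gamma&=-\kappa\Delta_\Gamma\psi+\psi+\dn\phi+\xi_\Gamma-L\psi,
&\xi_\Gamma&\in\beta_\Gamma(\psi)&&\text{a.e.\ on }\Gamma.\label{p2}
\end{align}
Moreover, the quantity
\begin{align*}
\mathcal Q={}&\|\mm\|_{\cH^1}+\|\phi\|_{L^\infty(\Omega)}+\|\xi\|_{L^1(\Omega)}
+\|\psi\|_{H^{3/2}(\Gamma)}\\
&+\kappa^{1/2}\|\psi\|_{H^2(\Gamma)}+\|\dn\phi\|_{L^2(\Gamma)}
+\|\xi_\Gamma\|_{L^2(\Gamma)}
\end{align*}
satisfies
\begin{equation}\label{Q}
\int_0^T\mathcal Q(t)^2\dd t\le C,\qquad
\mathcal Q(t)^2\le C(1+t^{-1})\quad\text{for }0<t\le T .
\end{equation}
Under \textup{(\textbf{H3})}, the last constant is independent of $T$.
\end{theorem}

\begin{remark}
We do not assert that $\phi\in H^2(\Omega)$ for general potentials. However,
since $\psi\in L^2(0,T;H^{3/2}(\Gamma))$, regularity for the Dirichlet problem
gives $\phi\in L^2(0,T;H^2(\Omega))$ whenever $\xi\in L^2(0,T;L^2(\Omega))$.
This applies under the growth condition (A3) of \cite{LW}. In that case
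$(F'(\phi),G'(\psi))\in L^2(0,T;\cH^1)$ follows, and linear elliptic theory
gives $u\in L^2(0,T;V_\kappa^{r_1})$. So the weak solutions of \cite{LW} are
recovered with their full regularity, on every domain.
\end{remark}

\begin{theorem}[Dependence on the surface diffusion]\label{main2}
Assume \textup{(\textbf{H1}), (\textbf{H2})}. Let
$0\le\kappa_1\le\kappa_2\le\bar\kappa$, and let $u_i$ be the solution with
coefficient $\kappa_i$ and datum $u_{0i}\in\cK_{\kappa_i}$. Then
\begin{equation}\label{lip}
\|u_2-u_1\|_{C([0,T];W)}+\|u_2-u_1\|_{L^2(0,T;V_{\kappa_2})}
\le C\big(\|u_{02}-u_{01}\|_*+\kappa_2-\kappa_1\big).
\end{equation}
The order is optimal. Suppose that $F,G\in C^2(\R)$, and that the solutions
$u^\kappa$ have a common datum $u_0\in\cK_{\bar\kappa}$ with
$\nabla_\Gamma\psi_0\not\equiv0$. Then there is $c>0$ such that
\begin{equation}\label{low}
\|u^\kappa-u^0\|_{C([0,T];W)}+\|u^\kappa-u^0\|_{L^2(0,T;V_0)}\ge c\kappa
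\qquad\text{for }0<\kappa\le\bar\kappa .
\end{equation}
\end{theorem}

We call $(\phi,\psi)$ \emph{separated} if the essential ranges of $\phi$ and
$\psi$ are compact subsets of $I$ and $J$, respectively. For a solution $u$ let
\[
\cT=\{t>0:\ u(t)\text{ is not separated}\}.
\]
By Theorem \ref{main1}, $\cT$ is closed in $(0,\infty)$, and it is empty if
$I=J=\R$.

\begin{theorem}[Separation and strong solutions]\label{main3}
Assume \textup{(\textbf{H1}), (\textbf{H2}), (\textbf{H4})}. Let $\kappa\ge0$
and $u_0\in\cK_\kappa$.

\textup{(1)} The Hausdorff dimension of $\cT$ is at most $(d-2)/4$. Under
\textup{(\textbf{H3})}, $\cT$ is bounded.

\textup{(2)} Suppose that $d=2$, or that $d=3$ and $G$ has property
\textup{(\textbf{S})}. Then for every $t>0$ the range of $\psi(t)$ is a compact
subset of $J$. If $d=2$ and $F$ has property \textup{(\textbf{S})}, then
$\cT=\emptyset$.

\textup{(3)} If $F\in C^4(I)$ and $G\in C^4(J)$, then $u$ is strong on every
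compact interval in $(0,\infty)\setminus\cT$. If in addition $I=J=\R$ and
$u_0\in V^3_\kappa$, then $u$ is strong on $[0,T]$ for every $T$.
\end{theorem}

For the last result we give $\cK_\kappa$ the metric
$\mathsf d(v,w)=\|v-w\|_{V_\kappa}+|E_\kappa(v)-E_\kappa(w)|$. An equilibrium
$u_*$ is \emph{Lyapunov stable} if $\sup_{t\ge0}\mathsf d(u(t),u_*)\to0$ as
$\mathsf d(u_0,u_*)\to0$.

\begin{theorem}[Asymptotic limit and stability]\label{main4}
Let $\kappa\ge0$. Assume \textup{(\textbf{H1})--(\textbf{H4})}, and let $F$ and
$G$ be real analytic on $I$ and $J$.

\textup{(1)} For every $u_0\in\cK_\kappa$ there are a separated equilibrium
$u_\infty$ and constants $\theta\in(0,\frac12)$, $C>0$ such that
$u(t)\to u_\infty$ in $X_\kappa$ as $t\to\infty$, and
\[
\|u(t)-u_\infty\|_{V_\kappa}\le C(1+t)^{-\theta/(1-2\theta)}\qquad\text{for }t\ge0 .
\]

\textup{(2)} An equilibrium is Lyapunov stable if and only if it is a local
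minimizer of $E_\kappa$ on $\cK_\kappa$ for the norm of $V_\kappa$.
\end{theorem}

\begin{remark}
Under (A3) of \cite{LW}, and also for logarithmic potentials, $E_\kappa$ is
norm continuous on $\cK_\kappa$, so $\mathsf d$ induces the norm topology. Thus
Theorem \ref{main4}(2) contains \cite[Theorem 3.4]{LW} together with its
extension to $\kappa=0$.
\end{remark}

\section{An Auxiliary Problem: the Elliptic System with Two Monotone Graphs}

In this section constants are independent of $\kappa\in[0,\bar\kappa]$. For
$\ff=(f,g)\in\cH$, let $u=S_\kappa\ff$ be the unique minimizer of
$\Phi_\kappa(v)-(\ff,v)$ on $V_\kappa$. It is characterized by $\cB(u)<\infty$
and
\begin{equation}\label{VI}
\ell(v-u)\le\cB(v)-\cB(u)\quad\text{for all }v\in V_\kappa,
\qquad\text{where }\ell(\eta)=(\ff,\eta)-a_\kappa(u,\eta).
\end{equation}
Equivalently,
\begin{equation}\label{VI2}
\Phi_\kappa(v)\ge\Phi_\kappa(u)+(\ff,v-u)+\tfrac12\|v-u\|_{V_\kappa}^2
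\quad\text{for all }v\in V_\kappa .
\end{equation}
Taking $v=0$ in \eqref{VI} gives $\Phi_\kappa(u)\le C\|\ff\|^2$. In particular,
$S_\kappa0=0$.

\subsection{A uniform estimate}

\begin{lemma}\label{Linf}
For $\ff_1,\ff_2\in Y$ we have
$\|S_\kappa\ff_1-S_\kappa\ff_2\|_{X_\kappa}\le C\|\ff_1-\ff_2\|_Y$.
\end{lemma}

\begin{proof}
Put $u_i=S_\kappa\ff_i$, $z=u_1-u_2$ and $N=\|\ff_1-\ff_2\|_Y$. For $k\ge0$ let
$z_k=(z-k)_+$. The functions $u_1-z_k$ and $u_2+z_k$ lie between $u_1$ and
$u_2$, and their sum is $u_1+u_2$. By convexity,
$\cB(u_1-z_k)+\cB(u_2+z_k)\le\cB(u_1)+\cB(u_2)$. Using them in \eqref{VI} for
$u_1$ and $u_2$, respectively, and adding, we get
\[
\|z_k\|_{V_\kappa}^2\le a_\kappa(z,z_k)\le(\ff_1-\ff_2,z_k).
\]
For $k=0$ this bounds $\|z_+\|_{V_\kappa}$ by $CN$. Next let
\[
\alpha(k)=|\{x\in\Omega:z>k\}|^{1/6}+|\{x\in\Gamma:z>k\}|^{1/4}.
\]
H\"older's inequality and the embedding
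$V_0\subset L^6(\Omega)\times L^4(\Gamma)$ give, for $k'>k$,
\[
(k'-k)\alpha(k')\le C\|z_k\|_{V_0}
\le CN\big(\alpha(k)^2+\alpha(k)^{5/3}\big)\le CN\alpha(k)^{5/3}.
\]
Since $5/3>1$, Stampacchia's iteration lemma \cite[Lemme 4.1]{St} yields
$z\le CN$. Exchanging $u_1$ and $u_2$ finishes the proof.
\end{proof}

\subsection{Identification of the reaction terms}

The following proposition replaces the domination condition.

\begin{proposition}\label{ell}
Let $f\in L^2(\Omega)$, $g\in H^{1/2}(\Gamma)$ and
$N=\|f\|_{L^2(\Omega)}+\|g\|_{H^{1/2}(\Gamma)}$. Let
$u=(\phi,\psi)=S_\kappa\ff$. Then $\phi\in H^2_{\rm loc}(\Omega)$, and there
are functions $\xi\in\beta(\phi)$, $\xi_\Gamma\in\beta_\Gamma(\psi)$ such that
\begin{equation}\label{rep}
\ell(\eta)=\int_\Omega\xi\eta\dd x+\int_\Gamma\xi_\Gamma\eta\dd S
\qquad\text{for all }\eta\in X_\kappa .
\end{equation}
The equations $-\Delta\phi+\xi=f$ and
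$-\kappa\Delta_\Gamma\psi+\psi+\dn\phi+\xi_\Gamma=g$ hold almost everywhere,
and
\begin{equation}\label{ellest}
\begin{aligned}
\|\phi\|_{L^\infty(\Omega)}&+\|\xi\|_{L^1(\Omega)}+\|\psi\|_{H^{3/2}(\Gamma)}
+\kappa^{1/2}\|\psi\|_{H^2(\Gamma)}\\
&+\|\dn\phi\|_{L^2(\Gamma)}+\|\xi_\Gamma\|_{L^2(\Gamma)}\le C(1+N).
\end{aligned}
\end{equation}
Conversely, if $u\in V_\kappa$, $\cB(u)<\infty$, and \eqref{rep} holds with
integrable $\xi\in\beta(\phi)$, $\xi_\Gamma\in\beta_\Gamma(\psi)$, then
$u=S_\kappa\ff$.
\end{proposition}

\begin{proof}
Lemma \ref{Linf} gives $\|u\|_{X_\kappa}\le CN$.

\smallskip
\textbf{Step 1. Tangential regularity.}
Let $\mathbf b$ be a smooth vector field on $\overline\Omega$ that is tangent
to $\Gamma$. Its flow preserves $\Omega$ and $\Gamma$. Let $T_sv$ be the
composition of $v$ with the flow at time $s$, where $|s|\le1$. From
$T_sv-v=\int_0^sT_r(\mathbf b\cdot\nabla v)\dd r$, and the same formula on
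$\Gamma$, we have
\begin{equation}\label{T1}
\|T_sv-v\|_{L^2(\Omega)}+\|T_sv-v\|_{H^{-1/2}(\Gamma)}\le C|s|\,\|v\|_{V_0}.
\end{equation}
A change of variables gives
\begin{align*}
\Phi_\kappa(T_su)={}&\int_\Omega\Big(\tfrac12M_s\nabla\phi\cdot\nabla\phi
+j_sB(\phi)\Big)\dd x\\
&+\int_\Gamma\Big(\tfrac\kappa2M^\Gamma_s\nabla_\Gamma\psi\cdot\nabla_\Gamma\psi
+j_s^\Gamma\big(\tfrac12\psi^2+B_\Gamma(\psi)\big)\Big)\dd S .
\end{align*}
The matrices $M_s,M_s^\Gamma$ and the Jacobians $j_s,j_s^\Gamma$ are smooth in
$(s,x)$ and depend only on $\mathbf b$. Their second differences in $s$ are
$O(s^2)$. Since $B,B_\Gamma\ge0$, it follows that
\begin{equation}\label{T2}
\Phi_\kappa(T_su)+\Phi_\kappa(T_{-s}u)-2\Phi_\kappa(u)
\le Cs^2\Phi_\kappa(u)\le Cs^2N^2 .
\end{equation}
Put $z=T_su-u$, so that $T_su+T_{-s}u-2u=z-T_{-s}z$. We add \eqref{VI2} for
$v=T_su$ and $v=T_{-s}u$, and use \eqref{T1} and \eqref{T2}:
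\[
\tfrac12\|z\|_{V_\kappa}^2\le Cs^2N^2-(\ff,z-T_{-s}z)
\le Cs^2N^2+C|s|N\|z\|_{V_\kappa}.
\]
Thus $z/s$ is bounded by $CN$ in $V_\kappa$. Letting $s\to0$, we find that
$\|\mathbf b\cdot\nabla\phi\|_{V_\kappa}\le CN$, and that the trace of
$\mathbf b\cdot\nabla\phi$ is $\mathbf b\cdot\nabla_\Gamma\psi$. Compactly
supported fields give $\phi\in H^2_{\rm loc}(\Omega)$. A finite family of
fields spanning all tangent spaces of $\Gamma$ gives
\begin{equation}\label{tang}
\|\psi\|_{H^{3/2}(\Gamma)}+\kappa^{1/2}\|\psi\|_{H^2(\Gamma)}\le CN .
\end{equation}
Hence $\tilde g=g+\kappa\Delta_\Gamma\psi-\psi$ satisfies
$\|\tilde g\|_{L^2(\Gamma)}\le CN$, and
\begin{equation}\label{ell2}
\ell(\eta)=\int_\Omega(f\eta-\nabla\phi\cdot\nabla\eta)\dd x
+\int_\Gamma\tilde g\eta\dd S\qquad\text{for }\eta\in V_\kappa .
\end{equation}

\smallskip
\textbf{Step 2. The functional $\ell$ is a measure.}
Choose $\delta>0$ with $[-3\delta,3\delta]\subset J$. Let $q_+$ be smooth and
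convex, with $q_+=0$ on $(-\infty,\delta]$ and $q_+'=1$ on $[2\delta,\infty)$.
Put $q_-(y)=q_+(-y)$ and $\chi=1-q_+'+q_-'$. Then $\chi$ vanishes for
$|y|\ge2\delta$, and for $\eta\in C^\infty(\overline\Omega)$,
\begin{equation}\label{split}
\ell(\eta)=\ell(\eta q_+'(u))-\ell(\eta q_-'(u))+\ell(\eta\chi(u)).
\end{equation}
Both $B$ and $B_\Gamma$ are Lipschitz on $[-3\delta,3\delta]$. Taking
$v=u\pm s\eta\chi(u)$ in \eqref{VI}, with $s>0$ small, we obtain
\[
|\ell(\eta\chi(u))|\le C\big(\|\eta\|_{L^1(\Omega)}+\|\eta\|_{L^1(\Gamma)}\big).
\]
So the last term of \eqref{split} is represented by bounded densities on
$\Omega$ and $\Gamma$.

If $\eta\ge0$ and $s>0$ is small, then $v=u-s\eta q'_\pm(u)$ lies between $0$
and $u$. By \eqref{norm} we have $\cB(v)\le\cB(u)$, so \eqref{VI} gives
$\ell(\eta q'_\pm(u))\ge0$. Hence there are finite positive Radon measures
$\nu_\pm$ on $\overline\Omega$ with
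\[
\ell(\eta q_\pm'(u))=\int_{\overline\Omega}\eta\dd\nu_\pm
\qquad\text{for all }\eta\in C^\infty(\overline\Omega).
\]

\smallskip
\textbf{Step 3. The boundary part of the measure.}
Let $0\le\eta_0\in C^\infty(\Gamma)$, and let $\eta\ge0$ be its harmonic
extension. The standard bounds for the Poisson and Dirichlet-to-Neumann
operators \cite{LM} give
\[
\|\eta\|_{L^2(\Omega)}+\|\dn\eta\|_{H^{-1}(\Gamma)}\le C\|\eta_0\|_{L^2(\Gamma)}.
\]
For $q=q_\pm$ we have $q(0)=0$, $|q'|\le1$ and $q''\ge0$. Therefore, by
\eqref{tang},
\begin{align*}
-\int_\Omega\nabla\phi\cdot\nabla(\eta q'(\phi))\dd x
&\le-\int_\Omega\nabla q(\phi)\cdot\nabla\eta\dd x
=-\int_\Gamma q(\psi)\,\dn\eta\dd S\\
&\le C\|\psi\|_{H^1(\Gamma)}\|\eta_0\|_{L^2(\Gamma)}
\le CN\|\eta_0\|_{L^2(\Gamma)}.
\end{align*}
Together with \eqref{ell2}, this gives
\[
\int_\Gamma\eta_0\dd\nu_\pm\le\int_{\overline\Omega}\eta\dd\nu_\pm
\le CN\|\eta_0\|_{L^2(\Gamma)}.
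\]
The choice $\eta_0=1$ shows that $\nu_\pm(\overline\Omega)\le CN$. The bound
for the first integral extends to all continuous $\eta_0\ge0$. Hence the
restriction of $\nu_\pm$ to $\Gamma$ has a density with $L^2(\Gamma)$-norm at
most $CN$.

By \eqref{split}, $\ell$ is given on $C^\infty(\overline\Omega)$ by a measure
of total variation at most $C(1+N)$. Its restriction to $\Gamma$ is
$\xi_\Gamma\dd S$, with $\|\xi_\Gamma\|_{L^2(\Gamma)}\le C(1+N)$. By Step 1 and
\eqref{ell2}, its restriction to $\Omega$ is $\xi\dd x$, where
$\xi=f+\Delta\phi\in L^2_{\rm loc}(\Omega)$. In particular
$\|\xi\|_{L^1(\Omega)}\le C(1+N)$, and \eqref{rep} holds for smooth $\eta$.

Any $\eta\in X_\kappa$ is the limit of uniformly bounded smooth functions, in
$H^1(\Omega)$ and almost everywhere on $\Omega$ and $\Gamma$. So \eqref{rep}
follows from \eqref{ell2} and dominated convergence. Comparing \eqref{rep} with
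\eqref{ell2} gives $\dn\phi=\tilde g-\xi_\Gamma$. This proves both equations
and \eqref{ellest}.

\smallskip
\textbf{Step 4. The inclusions.}
Let $c\in J$, and let $0\le\eta\le1$ be smooth. We take $v=u+\eta(c-u)$ in
\eqref{VI}. Since $u$ is bounded, \eqref{rep} applies, and convexity yields
\begin{align*}
0\le{}&\int_\Omega\eta\,\big[B(c)-B(\phi)-\xi(c-\phi)\big]\dd x\\
&+\int_\Gamma\eta\,\big[B_\Gamma(c)-B_\Gamma(\psi)-\xi_\Gamma(c-\psi)\big]\dd S .
\end{align*}
Both brackets are integrable. Keep $\eta|_\Gamma$ fixed and shrink the support
of $\eta$ to $\Gamma$. The first integral tends to zero. Thus, almost
everywhere on $\Gamma$, the second bracket is nonnegative for all rational
$c\in J$. A lower semicontinuous convex function on $\R$ is continuous relative
to its domain, so $\xi_\Gamma\in\beta_\Gamma(\psi)$. The same argument with
$c\in I$ and $\eta\in C_c^\infty(\Omega)$ involves no boundary term and gives
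$\xi\in\beta(\phi)$.

\smallskip
\textbf{Step 5. The converse.}
Let $v\in V_\kappa$ with $\cB(v)<\infty$, and let $\eta_k$ be the truncation of
$v-u$ at the levels $\pm k$. By \eqref{rep} and the inclusions,
$\ell(\eta_k)\le\cB(u+\eta_k)-\cB(u)$. We have $\eta_k\to v-u$ in $V_\kappa$.
Also $0\le B(u+\eta_k)\le B(u)+B(v)$, and likewise for $B_\Gamma$. Dominated
convergence gives \eqref{VI}.
\end{proof}

\section{Global Well-posedness}

\subsection{The subdifferential of the energy}

\begin{lemma}\label{sub}
Let $u\in\cK_\kappa$ and $p\in W$. Then $p\in\partial E_\kappa(u)$ if and only
if
\begin{equation}\label{fix}
u=S_\kappa(\mm+Lu)\qquad\text{for some }\mm=A^{-1}p+\lambda
\text{ with }\lambda\in\cN .
\end{equation}
In that case, for all $v\in\cK_\kappa$,
\begin{equation}\label{strong}
E_\kappa(v)\ge E_\kappa(u)+(p,v-u)_*+\tfrac14\|v-u\|^2_{V_\kappa}
-\tfrac\omega2\|v-u\|_*^2 .
\end{equation}
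Every $\mm$ in \eqref{fix} satisfies, with $C$ independent of
$\kappa\in[0,\bar\kappa]$,
\begin{equation}\label{mubd}
\|\mm\|_{\cH^1}\le C(1+\|u\|)^2(1+\|p\|_*).
\end{equation}
\end{lemma}

\begin{proof}
If \eqref{fix} holds, then $(\mm,v-u)=(p,v-u)_*$ for $v\in\cK_\kappa$. So
\eqref{VI2} and \eqref{ehr} give \eqref{strong}, and hence
$p\in\partial E_\kappa(u)$.

Conversely, let $p\in\partial E_\kappa(u)$ and put $\ff=A^{-1}p+Lu$. In
\eqref{subdef} we replace $v$ by $u+s(v-u)$, use the convexity of
$\Phi_\kappa$, divide by $s$ and let $s\downarrow0$. This shows that $u$
minimizes $\Phi_\kappa-(\ff,\cdot)$ on $\cK_\kappa$. Consider
\[
\pi(n)=\inf\{\Phi_\kappa(v)-(\ff,v):\ v\in V_\kappa,\ \Pi v=n\},\qquad n\in\cN .
\]
This function is convex and bounded below. By \eqref{R},
$\pi(n)\le C(1+\|\ff\|)$ for $\|n-m\|\le r_0$. Since $\cN$ is finite
dimensional, $\partial\pi(m)\ne\emptyset$. Now $\lambda\in\partial\pi(m)$ means
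that
\[
\Phi_\kappa(v)-(\ff,v)\ge\Phi_\kappa(u)-(\ff,u)+(\lambda,v-u)
\qquad\text{for all }v\in V_\kappa ,
\]
which says exactly that $u=S_\kappa(\ff+\lambda)$. For every such $\lambda$,
\[
r_0\|\lambda\|\le\sup_{\|n-m\|\le r_0}\pi(n)-\pi(m)
\le C(1+\|\ff\|)+\|\ff\|\,\|u\| .
\]
This gives \eqref{mubd}.
\end{proof}

\begin{lemma}\label{comp}
Let $\kappa$ be fixed and $v_n\in\cK_\kappa$.

\textup{(1)} If $v\in\cK_\kappa$, $\|v_n-v\|_*\to0$ and
$\limsup E_\kappa(v_n)\le E_\kappa(v)$, then $\mathsf d(v_n,v)\to0$.

\textup{(2)} Suppose that $(v_n)$ is bounded in $V_\kappa$, and that
$p_n\in\partial E_\kappa(v_n)$ is bounded in $W$. Then, along a subsequence,
$v_n\to v\in\cK_\kappa$ in $X_\kappa$ and $E_\kappa(v_n)\to E_\kappa(v)$. If
$p_n\to0$, then $v$ is an equilibrium.
\end{lemma}

\begin{proof}
(1) By \eqref{coer}, $v_n\to v$ weakly in $V_\kappa$ and strongly in $\cH$.
Hence $\limsup\Phi_\kappa(v_n)\le\Phi_\kappa(v)$. Both summands of
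$\Phi_\kappa$ are weakly lower semicontinuous, so each of them converges.
Convergence of the norms gives strong convergence.

(2) Write $v_n=S_\kappa(\mm_n+Lv_n)$. By \eqref{mubd}, the arguments are
bounded in $H^1(\Omega)\times H^{1/2}(\Gamma)$, so a subsequence of them
converges in $Y$. Lemma \ref{Linf} gives $v_n\to v$ in $X_\kappa$. The limit
lies in the range of $S_\kappa$, so it has finite energy. Inequality
\eqref{subdef} at $v_n$ gives $\limsup E_\kappa(v_n)\le E_\kappa(v)$, and (1)
applies. The last claim follows by passing to the limit in \eqref{subdef}.
\end{proof}

\subsection{A priori estimates}

Let $u$ be the curve given by Lemma \ref{flow}.

\smallskip
\textbf{First estimate: the energy.}
Put $w=Rm$. By \eqref{subdef} and \eqref{coer},
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|u-w\|_*^2
\le E_\kappa(w)-E_\kappa(u)+\frac\omega2\|u-w\|_*^2
\le C\big(1+\|u-w\|_*^2\big).
\]
Gronwall's lemma, \eqref{EI} and \eqref{coer} yield
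\begin{equation}\label{ap1}
\sup_{0\le t\le T}\|u(t)\|_{V_\kappa}^2+\int_0^T\sigma^2\dd t\le C .
\end{equation}

\textbf{Second estimate: the time derivative.}
Let $h=\min\{t,1\}$. Since $e^{-\omega t}\sigma(t)$ is nonincreasing,
\begin{equation}\label{ap2}
\sigma(t)^2\le\frac{e^{2\omega}}h\int_{t-h}^t\sigma^2\dd s\le C(1+t^{-1})
\qquad\text{for }0<t\le T.
\end{equation}
Under (\textbf{H3}), we may use \eqref{coer3} in place of \eqref{coer}. Then
\eqref{ap1} and \eqref{ap2} hold with $T=\infty$, and $\sigma(t)\to0$ as
$t\to\infty$.

\subsection{Proof of Theorem \ref{main1}: existence and uniqueness}

(1) \textbf{Existence.}
For $t>0$ put $\ff(t)=-A^{-1}u_t^+(t)+Lu(t)$. By Lemma \ref{sub} there is
$\lambda(t)\in\cN$ with $u(t)=S_\kappa(\ff(t)+\lambda(t))$. The map
$(t,\lambda)\mapsto\|u(t)-S_\kappa(\ff(t)+\lambda)\|$ is measurable in $t$ and
continuous in $\lambda$. So $\lambda(t)$ can be chosen measurably, by
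Filippov's selection lemma. Put $\mm=-A^{-1}u_t^++\lambda$. Then, for every
$t\in(0,T]$,
\begin{equation}\label{every}
u_t^++A\mm=0,\qquad u=S_\kappa(\mm+Lu),\qquad \|\mm\|_{\cH^1}\le C(1+\sigma).
\end{equation}
By \eqref{ap1}, Proposition \ref{ell} applies with $N\le C(1+\sigma(t))$. It
gives \eqref{wf}, \eqref{p1}, \eqref{p2} and $\mathcal Q\le C(1+\sigma)$. The
functions $\xi$ and $\xi_\Gamma$ are measurable in time, since \eqref{p1} and
\eqref{wf} determine them linearly from $u$ and $\mm$. Now \eqref{Q} follows
from \eqref{ap1} and \eqref{ap2}.

The curve $u$ is continuous in $m+W$, and its energy is continuous by
\eqref{EI}. Lemma \ref{comp}(1) gives continuity in $V_\kappa$. Lemma
\ref{comp}(2) and \eqref{ap2} give continuity in $L^\infty(\Omega)$ for $t>0$.

\smallskip
(2) \textbf{Uniqueness.}
Let $u$ be any weak solution. The converse part of Proposition \ref{ell} gives
$u=S_\kappa(\mm+Lu)$ for almost every $t$. By Lemma \ref{sub},
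$-u_t=A\mm\in\partial E_\kappa(u)$. So $u$ is the curve of Lemma \ref{flow}.
\qed

\subsection{Proof of Theorem \ref{main2}: vanishing surface diffusion}

(1) \textbf{The upper bound.}
Put $z=u_2-u_1$. For $t>0$ we have $\psi_1\in H^{3/2}(\Gamma)$, so
$u_1\in V_{\kappa_2}$ even if $\kappa_1=0$. Each solution is therefore
admissible in the inequality \eqref{VI} for the other. Adding the two
inequalities, we get
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|z\|_*^2+\|z\|_{V_{\kappa_2}}^2
\le L\|z\|^2-(\kappa_2-\kappa_1)\int_\Gamma\nabla_\Gamma\psi_1\cdot\nabla_\Gamma z\dd S .
\]
The last integral is bounded in absolute value by
\[
\|\Delta_\Gamma\psi_1\|_{H^{-1/2}(\Gamma)}\|z\|_{H^{1/2}(\Gamma)}
\le C\|\psi_1\|_{H^{3/2}(\Gamma)}\|z\|_{V_0}.
\]
By \eqref{ehr} and Young's inequality,
\[
\frac{\mathrm d}{\mathrm dt}\|z\|_*^2+\frac12\|z\|_{V_{\kappa_2}}^2
\le2\omega\|z\|_*^2+C(\kappa_2-\kappa_1)^2\|\psi_1\|^2_{H^{3/2}(\Gamma)} .
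\]
Gronwall's lemma and \eqref{Q} prove \eqref{lip}.

\smallskip
(2) \textbf{The lower bound.}
Choose $\eta\in C^\infty(\overline\Omega)$ with
$\int_\Gamma\psi_0\Delta_\Gamma\eta\dd S\ne0$. The trace of $R\Pi\eta$ is
locally constant, so after subtracting $R\Pi\eta$ we may assume $\Pi\eta=0$. By
the continuity of $u^0$ there are $0<\tau_1<\tau_2\le T$ with
\[
c_0:=\int_{\tau_1}^{\tau_2}\int_\Gamma\psi^0\Delta_\Gamma\eta\dd S\dd t\ne0 .
\]
Put $z=u^\kappa-u^0$ and $P(u)=(F'(\phi),G'(\psi))$. Subtracting the two
identities \eqref{wf} gives
\[
\kappa\int_\Gamma\psi^0\Delta_\Gamma\eta\dd S
=(z_t,\eta)_*+a_0(z,\eta)-\kappa\int_\Gamma z\Delta_\Gamma\eta\dd S
+\big(P(u^\kappa)-P(u^0),\eta\big).
\]
By \eqref{Q}, the solutions are bounded in $L^\infty(\Omega)$ on
$[\tau_1,\tau_2]$, uniformly in $\kappa$. So the last three terms are bounded
by $C\|z\|_{V_0}$. Integration over $(\tau_1,\tau_2)$ gives
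\[
\kappa|c_0|\le C\big(\|z\|_{C([0,T];W)}+\|z\|_{L^2(0,T;V_0)}\big),
\]
which is \eqref{low}. \qed

\section{Separation and Regularity}

From now on $\kappa\ge0$ is fixed, constants may depend on it, and
(\textbf{H4}) holds. We write $E=E_\kappa$. The graphs $\beta$ and
$\beta_\Gamma$ are now continuous functions on $I$ and $J$. They tend to
$+\infty$ at finite right endpoints and to $-\infty$ at finite left endpoints.

\subsection{Barriers}

\begin{lemma}\label{bar}
Let $f\in L^6(\Omega)$, $g\in H^{1/2}(\Gamma)$ and
$(\phi,\psi)=S_\kappa(f,g)$. There is $C_0=C_0(\Omega)$ such that the following
hold for $k>0$.

\textup{(1)} If $k\in J$ and $g+C_0\|f\|_{L^6(\Omega)}\le\beta_\Gamma(k)$, then
$\psi\le k$.

\textup{(2)} If $k\in I$, $\psi\le k$ and $f\le\beta(k)$, then $\phi\le k$.

\noindent The symmetric lower bounds also hold. Consequently, $S_\kappa(f,g)$
is separated if $f$ and $g$ are bounded. In particular, every equilibrium is
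separated.
\end{lemma}

\begin{proof}
(1) Let $-\Delta z=|f|$ in $\Omega$ and $z=0$ on $\Gamma$. Then $z\ge0$. Since
$W^{2,6}(\Omega)\subset C^1(\overline\Omega)$, we have
$|\dn z|\le C_0\|f\|_{L^6(\Omega)}$. Take $\eta=(\phi-k-z)_+$ in \eqref{rep}.
Its trace is $(\psi-k)_+$. Where $\eta>0$, we have $\xi\ge0$ in $\Omega$ and
$\xi_\Gamma\ge\beta_\Gamma(k)$ on $\Gamma$. Green's formula for $z$ gives
\[
\|\eta\|_{V_\kappa}^2\le\int_\Omega(f-|f|-\xi)\eta\dd x
+\int_\Gamma(g-\dn z-\xi_\Gamma)\eta\dd S\le0 .
\]

(2) The function $\eta=(\phi-k)_+$ has zero trace. So \eqref{rep} gives
\[
\|\nabla\eta\|_{L^2(\Omega)}^2=\int_\Omega(f-\xi)\eta\dd x\le0 .
\]

Now let $f$ and $g$ be bounded. Since $\phi$ is bounded, only finite endpoints
need attention. We apply (1) near those of $J$, and then (2) near those of $I$.
Finally, an equilibrium satisfies $u=S_\kappa(\lambda+Lu)$ with
$\lambda\in\cN$. It is bounded by Lemma \ref{Linf}, so $\lambda+Lu$ is bounded
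as well.
\end{proof}

\subsection{Proof of Theorem \ref{main3}(1): the exceptional times}

Fix $0<\tau<T$. The function $\varrho(t)=t-e^{-2\omega t}\sigma(t)^2$ is
increasing and bounded on $[\tau,T+1]$.

\smallskip
\textbf{Step 1. Difference quotients.}
For $t\in[\tau,T]$ and $0<h\le1$ put
\[
D_h=\frac{u(t+h)-u(t)}h,\qquad D_0=u_t^+(t),\qquad
\sigma_h^2=\frac1h\int_t^{t+h}\sigma^2\dd s .
\]
Then $\|D_h\|_*^2\le\sigma_h^2\le C$. We apply \eqref{strong} at $u(t)$, with
$p=-D_0$ and $v=u(t+h)$. By \eqref{EI}, $E(v)-E(u(t))=-h\sigma_h^2$. Hence
\[
(D_0,D_h)_*\ge\sigma_h^2+\frac h4\|D_h\|_{V_\kappa}^2-Ch .
\]
Expanding the square, we obtain
\begin{equation}\label{key}
\|D_h-D_0\|_*^2+\frac h2\|D_h\|_{V_\kappa}^2\le\sigma(t)^2-\sigma_h^2+Ch
\le C\big(\varrho(t+h)-\varrho(t)\big).
\end{equation}
For the last step we used that, for $t\le s\le t+h$,
\[
\sigma(t)^2-\sigma(s)^2
\le e^{2\omega t}\big(e^{-2\omega t}\sigma(t)^2-e^{-2\omega s}\sigma(s)^2\big).
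\]

\smallskip
\textbf{Step 2. A criterion for separation.}
Let $\frac{d-2}4<\vartheta<\gamma<1$. For $z\in V_0\cap\ker\Pi$, elliptic
regularity gives
\[
\|A^{-1}z\|_{\cH^1}\le C\|z\|_*,\qquad
\|A^{-1}z\|_{H^3(\Omega)\times H^2(\Gamma)}\le C\|z\|_{V_0}.
\]
The spaces $H^{1+2\vartheta}(\Omega)$ and $H^{1+\vartheta}(\Gamma)$ embed in
$L^\infty$. By interpolation,
\begin{equation}\label{agmon}
\|A^{-1}z\|_{L^\infty(\Omega)\times L^\infty(\Gamma)}
\le C\|z\|_*^{1-\vartheta}\|z\|_{V_0}^\vartheta .
\end{equation}
Suppose that $t\in[\tau,T]$ satisfies
\begin{equation}\label{good}
\limsup_{h\downarrow0}h^{-\gamma}\big(\varrho(t+h)-\varrho(t)\big)<\infty .
\end{equation}
By \eqref{key}, there is a constant $C_t$ such that, for $0<h\le1$,
\[
\|D_h-D_{h/2}\|_*\le C_th^{\gamma/2},\qquad
\|D_h-D_{h/2}\|_{V_0}\le C_th^{(\gamma-1)/2}.
\]
Then \eqref{agmon} gives
\[
\|A^{-1}(D_h-D_{h/2})\|_{L^\infty(\Omega)\times L^\infty(\Gamma)}
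\le C\,C_t\,h^{(\gamma-\vartheta)/2}.
\]
This is summable over $h=2^{-j}$, $j\ge0$. Moreover $A^{-1}D_1$ is bounded, and
$A^{-1}D_h\to A^{-1}D_0$ in $\cH^1$. So $A^{-1}D_0$ is bounded, and hence so is
$\mm(t)+Lu(t)$. By \eqref{every} and Lemma \ref{bar}, $t\notin\cT$.

\smallskip
\textbf{Step 3. Covering.}
Let $\varepsilon>0$. Every $t\in\cT\cap[\tau,T]$ violates \eqref{good}. So it
is the left endpoint of an interval $[t,t+h]$ with $h<\min\{\varepsilon,1\}$
and $h^\gamma\le\varepsilon(\varrho(t+h)-\varrho(t))$. Vitali's covering lemma
provides disjoint intervals $[t_i,t_i+h_i]$ of this kind whose fivefold
enlargements cover $\cT\cap[\tau,T]$. Since $\varrho$ is increasing,
\[
\sum_i(5h_i)^\gamma\le5^\gamma\varepsilon\big(\varrho(T+1)-\varrho(\tau)\big).
\]
Thus $\cT\cap[\tau,T]$ has zero $\gamma$-dimensional Hausdorff measure. This
holds for all $\tau$, $T$ and all $\gamma\in(\frac{d-2}4,1)$, which proves the
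dimension bound.

\smallskip
\textbf{Step 4. Large times.}
We use the compactness argument of \cite{AW}. Assume (\textbf{H3}), and suppose
that $t_n\in\cT$ and $t_n\to\infty$. Then $\sigma(t_n)\to0$. By Lemma
\ref{comp}(2), a subsequence of $u(t_n)$ converges uniformly to an equilibrium.
This equilibrium is separated by Lemma \ref{bar}. So $u(t_n)$ is separated for
some $n$, a contradiction. \qed

\subsection{Proof of Theorem \ref{main3}(2): separation at all positive times}

Fix $t>0$ and put $(f,g)=\mm(t)+Lu(t)$, so that $u(t)=S_\kappa(f,g)$. Each of
$f$ and $g$ is the sum of an $H^1$ function and a bounded function. On a
two-dimensional domain or closed surface, any such sum $w$ satisfies
$e^{cw^2}\in L^1$ for some $c>0$, by Trudinger's inequality. After decreasing
$c$, we get
\begin{equation}\label{tail}
\|(w-M)_+\|_{L^3}\le Ce^{-cM^2}\qquad\text{for all }M\ge0 .
\end{equation}
We treat finite right endpoints. Left endpoints are symmetric.

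\smallskip
\textbf{Case 1: $d=3$.}
Let $b=\sup J<\infty$. For $k<b$ close to $b$, put
$M=\beta_\Gamma(k)-C_0\|f\|_{L^6(\Omega)}>0$. By Lemma \ref{bar}(1), the trace
of $S_\kappa(f,\min\{g,M\})$ is at most $k$. Lemma \ref{Linf} and \eqref{tail}
on $\Gamma$ then give
\[
\psi(t)\le k+Ce^{-cM^2}.
\]
By property (\textbf{S}) for $G$, $e^{-cM^2}=o(b-k)$ as $k\uparrow b$. So
$\psi(t)\le(k+b)/2<b$ for a suitable $k$.

\smallskip
\textbf{Case 2: $d=2$.}
Now $g$ is bounded, since $\Gamma$ is one-dimensional. Lemma \ref{bar}(1) gives
the claim about $\psi$ at once. Suppose that $F$ has property (\textbf{S}) and
that $b=\sup I<\infty$. Then $\sup J<\infty$ too, and we can fix a positive
$k_0\in J$ with $g+C_0\|f\|_{L^6(\Omega)}\le\beta_\Gamma(k_0)$.

For $k\in(k_0,b)$ let $v=S_\kappa(\min\{f,\beta(k)\},g)$. Since
$\beta(k)\ge0$, the truncation does not increase the $L^6$-norm of $f$. Lemma
\ref{bar}(1) gives $v|_\Gamma\le k_0$, and Lemma \ref{bar}(2) gives $v\le k$.
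By Lemma \ref{Linf} and \eqref{tail} on $\Omega$,
\[
\phi(t)\le k+Ce^{-c\beta(k)^2}.
\]
The right-hand side is less than $b$ when $k$ is close to $b$. \qed

\subsection{Proof of Theorem \ref{main3}(3): strong solutions}

Let $[\tau,T]\subset(0,\infty)\setminus\cT$. Then $\sigma$ is bounded on
$[\tau,T+1]$. By continuity in $L^\infty(\Omega)$, the functions $\phi$ and
$\psi$ take values in fixed compact subsets of $I$ and $J$ on $[\tau,T]$.

Both facts also hold with $\tau=0$ when $I=J=\R$ and $u_0\in V_\kappa^3$.
Indeed, the chemical potentials computed from $u_0$ then lie in $\cH^1$. So
$\partial E(u_0)\neq\emptyset$, by the converse part of Proposition \ref{ell}
and Lemma \ref{sub}. Lemma \ref{flow} bounds $\sigma$, and
$\mathcal Q\le C(1+\sigma)$ bounds $u$.

We apply \eqref{lip} with $\kappa_1=\kappa_2$ to $u(\cdot+h)$ and $u$, starting
from time $\tau$:
\[
\|u(\cdot+h)-u\|_{L^2(\tau,T;V_\kappa)}\le C\|u(\tau+h)-u(\tau)\|_*\le Ch .
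\]
Hence $u_t\in L^2(\tau,T;V_\kappa)$. The required regularity of $\mm$ follows
from \eqref{every} and elliptic regularity for $A$.

It remains to use the linear theory for the problem
$a_\kappa(u,\cdot)=(\ff,\cdot)$, with $\ff=\mm-P(u)$ and
$P(u)=(F'(\phi),G'(\psi))$.
\begin{itemize}
\item For $\kappa>0$ and $s=1,3$, the solution operator maps
$H^s(\Omega)\times H^s(\Gamma)$ boundedly into $V_\kappa^{s+2}$. See
\cite[Corollary A.1]{MZ05} and \cite[Lemma 4.1]{LW}.
\item For $\kappa=0$ and $s=1,2$, this is a Robin problem. The solution
operator maps $H^s(\Omega)\times H^s(\Gamma)$ boundedly into
$H^{s+3/2}(\Omega)$ \cite{LM}.
\end{itemize}
Since $\mathcal Q$ is bounded on $(\tau,T]$, we have
$P(u)\in L^\infty(\tau,T;\cH^1)$. The case $s=1$ gives
$u\in L^\infty(\tau,T;V^{r_1}_\kappa)$. As $F'$ and $G'$ are of class $C^3$, it
follows that $P(u)$ is bounded in $H^{r_3}(\Omega)\times H^{r_3}(\Gamma)$. The
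case $s=r_3$ gives $u\in L^2(\tau,T;V_\kappa^{r_2})$. \qed

\section{Long-time Behavior}

In this section the hypotheses of Theorem \ref{main4} are in force.

\subsection{Trajectories near an equilibrium}

Since no growth bound is available, we need the gradient inequality on a
neighborhood in $X_\kappa$. Its proof is given in the Appendix.

\begin{lemma}[\L ojasiewicz--Simon inequality]\label{LS}
For every equilibrium $u_*$ there are $\theta\in(0,\frac12)$ and $r,C>0$ such
that
\[
|E(v)-E(u_*)|^{1-\theta}\le C\|p\|_*
\]
whenever $v\in\cK_\kappa$, $\|v-u_*\|_{X_\kappa}<r$ and $p\in\partial E(v)$.
\end{lemma}

Fix an equilibrium $u_*$, put $E_*=E(u_*)$, and consider solutions whose initial
energies are bounded by a given number. By \eqref{ap1} and \eqref{ap2}, both
$\|u(t)\|_{V_\kappa}$ and $\sigma(t)$ are uniformly bounded for $t\ge1$. By
Lemma \ref{comp}(2) and a contradiction argument, there is $r_*>0$ such that
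\begin{equation}\label{near}
t\ge1,\quad\|u(t)-u_*\|_*\le r_*\quad\Longrightarrow\quad
\|u(t)-u_*\|_{X_\kappa}<r .
\end{equation}

Suppose that $\|u-u_*\|_*\le r_*$ and $E(u)\ge E_*$ on an interval
$[t_1,t_2]\subset[1,\infty)$. As long as $E(u)>E_*$, Lemma \ref{LS} and
\eqref{EI} give $-\frac{\mathrm d}{\mathrm dt}(E(u)-E_*)^\theta\ge c\sigma$.
Once $E(u)=E_*$, we have $\sigma=0$ almost everywhere on the rest of the
interval. Therefore
\begin{equation}\label{len}
\int_{t_1}^{t_2}\sigma\dd t\le C_1\big(E(u(t_1))-E_*\big)^\theta .
\end{equation}

\subsection{Proof of Theorem \ref{main4}(1): convergence to equilibrium}

We know that $\sigma(t)\to0$. By Lemma \ref{comp}(2) there are $t_n\to\infty$
and an equilibrium $u_*$ with $u(t_n)\to u_*$ in $X_\kappa$ and
$E(u(t))\downarrow E_*$. This equilibrium is separated by Lemma \ref{bar}. Put
$y(t)=E(u(t))-E_*$, and choose $n$ with $t_n\ge1$ and
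\[
\|u(t_n)-u_*\|_*+C_1y(t_n)^\theta<r_* .
\]
By \eqref{len}, the distance $\|u(t)-u_*\|_*$ cannot reach $r_*$ after time
$t_n$. So \eqref{len} holds on all later intervals, and
\[
\|u(t)-u_*\|_*\le C_1y(t)^\theta\qquad\text{for }t\ge t_n .
\]
Lemma \ref{LS} also gives $y'=-\sigma^2\le-cy^{2-2\theta}$ for almost every
$t\ge t_n$. Hence $y(t)\le C(1+t)^{-1/(1-2\theta)}$. Applying \eqref{strong} at
$u_*$ with $p=0$, we get
\[
\tfrac14\|u(t)-u_*\|_{V_\kappa}^2\le y(t)+\tfrac\omega2\|u(t)-u_*\|_*^2
\le Cy(t)^{2\theta}\qquad\text{for }t\ge t_n .
\]
Together with \eqref{ap1}, this is the stated rate, with $u_\infty=u_*$.
Convergence in $X_\kappa$ follows from Lemma \ref{comp}(2). \qed

\subsection{Proof of Theorem \ref{main4}(2): stability}

\textbf{Part I. Local minimizers are stable.}
Let $u_*$ be a local minimizer. We decrease $r$ so that $E(v)\ge E_*$ for all
$v\in\cK_\kappa$ with $\|v-u_*\|_{V_\kappa}<r$. Let $u^n$ be solutions with
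$\mathsf d(u_0^n,u_*)\to0$, and choose $r_*$ as in \eqref{near}. By
\eqref{lip},
\[
\sup_{0\le t\le1}\|u^n(t)-u_*\|_*\to0 .
\]
For $t\ge1$, and as long as $\|u^n-u_*\|_*\le r_*$, we have $E(u^n)\ge E_*$ by
\eqref{near}. So \eqref{len} gives
\[
\|u^n(t)-u_*\|_*\le\|u^n(1)-u_*\|_*+C_1|E(u_0^n)-E_*|^\theta .
\]
The right-hand side tends to zero. For large $n$ the level $r_*$ is therefore
never reached, and $\sup_{t\ge0}\|u^n(t)-u_*\|_*\to0$.

Let $t_n\ge0$ be arbitrary. Since $E(u^n(t_n))\le E(u_0^n)\to E_*$, Lemma
\ref{comp}(1) gives $\mathsf d(u^n(t_n),u_*)\to0$. This proves stability.

\smallskip
\textbf{Part II. Other equilibria are unstable.}
Let $u_*$ be an equilibrium that is not a local minimizer. There are
$u_0^n\in\cK_\kappa$ with $u_0^n\to u_*$ in $V_\kappa$ and $E(u_0^n)<E_*$. By
Lemma \ref{comp}(1), $\mathsf d(u_0^n,u_*)\to0$. If $u_*$ were stable, then for
some $n$ we would have $\|u^n(t)-u_*\|_*\le r_*$ for all $t$. For this solution,
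\eqref{near} and Lemma \ref{LS} would give
\[
C\sigma(t)\ge\big(E_*-E(u^n(t))\big)^{1-\theta}
\ge\big(E_*-E(u_0^n)\big)^{1-\theta}>0\qquad\text{for }t\ge1 .
\]
This contradicts $\sigma(t)\to0$. \qed

\section{Appendix: Proof of Lemma \ref{LS}}

We use Simon's finite dimensional reduction \cite{Si,Ch}. Let
$\dot V=V_\kappa\cap\ker\Pi$, with product $a_\kappa$, and let
$\dot X=X_\kappa\cap\ker\Pi$.

\smallskip
\textbf{Step 1. The gradient.}
For $\ff\in Y$ define $\mathcal G\ff\in\dot V$ by
$a_\kappa(\mathcal G\ff,\eta)=(\ff,\eta)$ for all $\eta\in\dot V$. Testing with
$\eta-R\Pi\eta$, we find $\lambda\in\cN$ with $\|\lambda\|\le C\|\ff\|$ and
\[
a_\kappa(\mathcal G\ff,\eta)=(\ff+\lambda,\eta)\qquad\text{for all }\eta\in V_\kappa .
\]
Lemma \ref{Linf}, applied with $B=B_\Gamma=0$, shows that
$\mathcal G:Y\to\dot X$ is bounded.

The equilibrium $u_*$ is separated. Hence the map $P(v)=(F'(v),G'(v|_\Gamma))$
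is analytic near $u_*$, from $X_\kappa$ into
$L^\infty(\Omega)\times L^\infty(\Gamma)$. So
\[
e(z)=E(u_*+z),\qquad \cM(z)=z+\mathcal G\big(P(u_*+z)-P(u_*)\big)
\]
are analytic near $0\in\dot X$, with values in $\R$ and $\dot X$. Since
$e'(0)=0$, we have $e'(z)\eta=a_\kappa(\cM(z),\eta)$ for $\eta\in\dot X$. If
$p\in\partial E(u_*+z)$, then \eqref{subdef} gives $e'(z)\eta=(p,\eta)_*$. The
choice $\eta=\cM(z)$ yields
\begin{equation}\label{Mp}
\|\cM(z)\|_{V_\kappa}\le C\|p\|_* .
\end{equation}

\smallskip
\textbf{Step 2. The linearization.}
We have $\cM'(0)=\mathrm{Id}+K$, where $Kz=\mathcal G(P'(u_*)z)$. The operator
$K$ is compact and self-adjoint on $\dot V$, and it is bounded from $\dot V$ to
$\dot X$. So $Z=\ker(\mathrm{Id}+K)$ is a finite dimensional subspace of
$\dot X$. Let $Q$ be the orthogonal projection of $\dot V$ onto $Z$.

By the Fredholm alternative, $\mathrm{Id}+K+Q$ is invertible on $\dot V$. Since
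$K+Q$ maps $\dot V$ boundedly into $\dot X$, it is also invertible on $\dot X$.
Thus $\cM+Q$ has an analytic local inverse $\Psi$ near $0\in\dot X$, with
$\Psi(0)=0$.

Let $\varepsilon>0$. By the local uniform continuity of $F''$ and $G''$,
\[
\|\cM(z_1)-\cM(z_2)-(\mathrm{Id}+K)(z_1-z_2)\|_{V_\kappa}
\le\varepsilon\|z_1-z_2\|_{V_\kappa}
\]
on a small ball of $\dot X$. For small $\varepsilon$ it follows that, on this
ball and in the norm of $V_\kappa$, the map $\cM$ is Lipschitz and $\cM+Q$ is
bi-Lipschitz.

\smallskip
\textbf{Step 3. Reduction to the kernel.}
For $z$ small in $\dot X$ put $\hat z=\Psi(Qz)$. Then
$(\cM+Q)(z)-(\cM+Q)(\hat z)=\cM(z)$, so
\[
\|z-\hat z\|_{V_\kappa}\le C\|\cM(z)\|_{V_\kappa}.
\]
Therefore $\|\cM\|_{V_\kappa}\le C\|\cM(z)\|_{V_\kappa}$ on the segment from
$z$ to $\hat z$, and
\begin{equation}\label{A1}
|e(z)-e(\hat z)|\le C\|\cM(z)\|_{V_\kappa}^2 .
\end{equation}
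The function $e\circ\Psi|_Z$ is analytic near $0$, and its gradient at $Qz$ is
bounded by $C\|\cM(\hat z)\|_{V_\kappa}$. The finite dimensional \L ojasiewicz
inequality provides $\theta\in(0,\frac12)$ with
\begin{equation}\label{A2}
|e(\hat z)-e(0)|^{1-\theta}\le C\|\cM(\hat z)\|_{V_\kappa}
\le C\|\cM(z)\|_{V_\kappa}.
\end{equation}
If $Z=\{0\}$, then $\hat z=0$ and \eqref{A2} is trivial. Since
$2(1-\theta)>1$ and $\cM(z)$ is small, \eqref{A1} and \eqref{A2} give
$|e(z)-e(0)|^{1-\theta}\le C\|\cM(z)\|_{V_\kappa}$. The lemma now follows from
\eqref{Mp}. \qed

\end{document}
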